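\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^N}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}

\title[Normalized solutions to singular polyharmonic equations]{Normalized solutions to singular polyharmonic equations: a short proof without the Poho\v{z}aev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

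\begin{abstract}
We give a short proof of the theorem of Bieganowski, Mederski, and Schino on the solvability of
\[
\begin{cases}
(-\Delta)^m u+\frac{\mu}{|y|^{2m}}u+\lambda u=g(u),\quad x=(y,z)\in\R^K\times\R^{N-K},\\
\int_{\rn}u^2\,dx=\rho>0
\end{cases}
\]
when $g$ has at least mass critical growth. The proof compares the maxima of the energy along mass-preserving dilations. It needs no Poho\v{z}aev identity, regularity theory, coercivity estimate, or profile decomposition, and it treats all $N\ge K\ge 2m$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge1$ and $N\ge K\ge 2m$ be integers, $\mu\in\R$, and $\rho>0$. This note concerns pairs $(\lambda,u)$, with $\lambda\in\R$ and $u\colon\rn\to\R$, that solve
\begin{equation}\label{eq}
\begin{cases}
(-\Delta)^m u+\frac{\mu}{|y|^{2m}}u+\lambda u=g(u),\quad x=(y,z)\in\R^K\times\R^{N-K},\\
\int_{\rn}u^2\,dx=\rho.
\end{cases}
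\end{equation}
They describe standing waves $e^{i\lambda t}u(x)$ of given mass for a Schr\"odinger-type evolution. If $m=\mu=1$ and $K=2$, they also produce solutions to a curl-curl problem from nonlinear optics. A typical nonlinearity is $g(u)=\eta_1|u|^{2_*-2}u+\eta_2|u|^{r-2}u$ with $\eta_1\ge0$, $\eta_2>0$, and $2_*<r<2^*$. Here $2_*:=2+\frac{4m}{N}$ and $2^*:=\frac{2N}{N-2m}$, the latter being $+\infty$ if $N=2m$.

For $m=1$ and $\mu=0$, the mass supercritical problem was first solved by Jeanjean \cite{Jeanjean}. Jeanjean and Lu \cite{JL} weakened his assumptions by working with special Palais--Smale sequences. Minimization arguments under Ambrosetti--Rabinowitz conditions were given by Yang \cite{Yang} and, with a potential, by Ding and Zhong \cite{DZ}. Bieganowski and Mederski \cite{BM} proposed to minimize the energy $J$ on $\cD\cap\cM$, where $\cD$ is the $L^2$-ball and $\cM$ is the Nehari--Poho\v{z}aev set. With this method, Bieganowski, Mederski, and Schino \cite[Theorem 3.2]{BMS} solved \eqref{eq} for all $N\ge K\ge2m$. Later work deals with other potentials for $m=1$ \cite{LZ}, with exponential critical growth \cite{BMiS}, and with the mass subcritical and critical regimes \cite{BS}.

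We reprove the theorem of \cite{BMS}, which is Theorem \ref{th:main} below. The original proof has two substantial parts. To find a minimizer, it shows that $J$ is coercive on $\cD\cap\cM$ and decomposes a minimizing sequence into infinitely many profiles. To show that the minimizer is a solution, it proves that $\cM$ is a manifold and eliminates the corresponding Lagrange multiplier. This second part rests on a Poho\v{z}aev identity for the singular polyharmonic operator, which requires higher-order regularity and an analysis of boundary terms near $\{y=0\}$.

Our strategy is to work only with the functions $\vp_u(s)=J(s\star u)$ of one variable, where $s\star u$ is a mass-preserving dilation of $u$. Each $\vp_u$ rises to a single peak, and $c:=\inf_{\cD\cap\cM}J$ is the infimum of the heights of the peaks. The height is invariant under dilations, so we may simply \emph{choose} a bounded minimizing sequence. We split it once, into its weak limit and a remainder, and dilate both parts until the first of them reaches its peak. At that point one part has energy at least $c$ and the other has nonnegative energy, which forces the weak limit to be optimal. The mean value theorem then gives the equation, and testing the equation with the minimizer gives both $\lambda>0$ and the correct mass.

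Several ingredients are borrowed. The inf-max description of $c$ is from \cite{Jeanjean}, and the use of the ball is from \cite{BM}. Comparing a remainder with the minimal level is the method of Brezis and Lieb \cite{BL}. Sequences normalized by dilation occur in the coercivity proofs of \cite{JL,BM}. Differentiating a maximum along fibres is the device of Szulkin and Weth \cite[Proposition 2.9]{SW}; it was applied to dilations in \cite{JL}, where it is also noted that it turns minimizers on the sphere into solutions. Our contribution is the first-peak comparison in Lemma \ref{lem:attained}, which replaces both coercivity and profile decomposition, and the observation that a one-sided form of the Szulkin--Weth argument on the ball removes every use of the Poho\v{z}aev identity. That identity also shows that \emph{all} nontrivial symmetric solutions lie in $\cM$. This fact is not part of the theorem and is not proved here.

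Section \ref{sec:setting} fixes the notation and lists the classical results that we quote. The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:further} comments on two related problems.

\section{Functional setting}\label{sec:setting}

We write $|\cdot|_r$ for the norm of $L^r(\rn)$; integrals without a domain are over $\rn$. Let $\nabla^m u$ be $\Delta^{m/2}u$ for even $m$ and $\nabla\Delta^{(m-1)/2}u$ for odd $m$. If $K>2m$, then Hardy's inequality in $\R^K$ \cite[Theorem 2.5]{Herbst}, integrated in $z$, and Plancherel's theorem give
\[
\Lambda\int\frac{u^2}{|y|^{2m}}\,dx\le|\nabla^mu|_2^2\quad\text{for }u\in H^m(\rn),\qquad
\Lambda:=\left(\frac{2^m\Gamma(\frac{K+2m}{4})}{\Gamma(\frac{K-2m}{4})}\right)^2.
\]
We assume that
\begin{equation}\label{M}
\mu>-\Lambda\ \text{ if }K>2m,\qquad\mu\ge0\ \text{ if }K=2m.
\end{equation}
With $\tau:=1$ for $\mu\ge0$ and $\tau:=1+\mu/\Lambda$ for $\mu<0$, it follows that
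\begin{equation}\label{tau}
[u]_\mu^2:=\int|\nabla^mu|^2+\frac{\mu}{|y|^{2m}}u^2\,dx\ \ge\ \tau|\nabla^mu|_2^2.
\end{equation}
The associated bilinear form is denoted by $[\cdot,\cdot]_\mu$. Let $X$ consist of those $u\in H^m(\rn)$ with $[u]_\mu<+\infty$ that are invariant under $\cG(K):=\cO(K)\times\mathrm{id}_{N-K}$. With the norm $([u]_\mu^2+|u|_2^2)^{1/2}$, it is a Hilbert space continuously embedded in $H^m(\rn)$. It is called $X^m_{\cG(K)}$ in \cite{BMS}.

Besides the Sobolev and Rellich theorems, we quote three classical results.
\begin{itemize}
\item \emph{The Gagliardo--Nirenberg inequality}, with optimal constant $C_*$:
\begin{equation}\label{GN}
|u|_{2_*}^{2_*}\le C_*^{2_*}|\nabla^mu|_2^2\,|u|_2^{4m/N}\quad\text{for }u\in H^m(\rn).
\end{equation}
\item \emph{Trudinger's inequality} \cite{Ozawa}: if $N=2m$, then for some $\alpha_0>0$ the integral $\int(e^{\alpha_0u^2}-1)\,dx$ is bounded on the unit ball of $H^m(\rn)$.
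\item \emph{Lions' lemma} \cite[Lemma I.1]{Lions}: if $(v_n)$ is bounded in $H^1(\rn)$ and $\sup_{x_0}\int_{B(x_0,1)}v_n^2\,dx\to0$, then $v_n\to0$ in $L^{2+4/N}(\rn)$.
\end{itemize}

\section{Normalized solutions to \texorpdfstring{\eqref{eq}}{(1.1)}}\label{sec:main}

For continuous $f_1,f_2\colon\R\to\R$, we write $f_1\preceq f_2$ if $f_1\le f_2$ and the inequality is strict at points arbitrarily close to $0$ on each side of $0$. In this case
\begin{equation}\label{strict}
\int f_2(u)-f_1(u)\,dx>0\quad\text{for every }u\in H^1(\rn)\setminus\{0\},
\end{equation}
because the essential range of $u$ is a nondegenerate interval containing $0$. Indeed, if it had a gap $(a,b)$, say with $a>0$, then $\min\{(u-a)^+,b-a\}$ would be a nonzero element of $H^1(\rn)$ with zero gradient.

Put $G(t):=\int_0^tg(r)\,dr$ and $H(t):=g(t)t-2G(t)$. The hypotheses are those of \cite{BMS}, except that we omit from (A0) the growth bounds, which are not needed.
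\begin{itemize}
\item[(A0)] $g$ and $h:=H'$ are continuous.
\item[(A1)] $\eta:=\limsup_{t\to0}H(t)/|t|^{2_*}<+\infty$.
\item[(A2)] $G(t)/|t|^{2_*}\to+\infty$ as $|t|\to+\infty$.
\item[(A3)] As $|t|\to+\infty$, $g(t)=o(|t|^{2^*-1})$ if $N>2m$, and $g(t)=o(e^{\alpha t^2})$ for every $\alpha>0$ if $N=2m$.
\item[(A4)] $2_*H(t)\preceq h(t)t$.
\item[(A5)] $0\preceq\frac{4m}{N}G\le H$ and, if $N>2m$, $H\preceq(2^*-2)G$.
\end{itemize}
The energy and the constraints are
\begin{gather*}
J(u):=\frac12[u]_\mu^2-\int G(u)\,dx,\qquad
\cM:=\Big\{u\in X\setminus\{0\}:[u]_\mu^2=\frac{N}{2m}\int H(u)\,dx\Big\},\\
\cD:=\{u\in X:|u|_2^2\le\rho\},\qquad\cS:=\{u\in X:|u|_2^2=\rho\}.
\end{gather*}

\begin{Th}[{\cite[Theorem 3.2]{BMS}}]\label{th:main}
Assume \eqref{M}, (A0)--(A5), and
\begin{equation}\label{small}
\frac{N}{2m}\eta\,C_*^{2_*}\rho^{2m/N}\tau^{-1}<1.
\end{equation}
Then \eqref{eq} has a weak solution $(\lambda,u)$ with $\lambda>0$, $u\in\cS\cap\cM$, and
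\[
J(u)=\inf_{\cD\cap\cM}J=\inf_{\cS\cap\cM}J>0.
\]
When $m=1$ and $g$ is odd, $u$ can be taken nonnegative.
\end{Th}

\begin{Rem}
Two points of notation need a comment. First, for $\mu<0$ the constant $\tau$ is printed in \cite{BMS} as $1+\Lambda\mu$. It is introduced there as the constant in \eqref{tau}, so this is a misprint for $1+\mu/\Lambda$. Our proof works with any $\tau>0$ for which \eqref{tau} holds. Second, the words ``on each side of $0$'' are implicit in \cite{BMS}, whose Lemma 3.1 identifies $\preceq$ with property \eqref{strict}; they are spelled out in \cite[Section 1]{BS}. Without them the theorem is false, see Remark \ref{rem:weak}.
\end{Rem}

\section{The proof}\label{sec:proof}

We write $p:=2_*$ and begin with a growth estimate. Given a bounded set $B\subset H^m(\rn)$, put
\[
W(t):=|t|^{2^*},\ \ q:=2^*\quad\text{if }N>2m,\qquad
W(t):=(e^{\alpha t^2}-1)^3,\ \ q:=6\quad\text{if }N=2m.
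\]
In the second case $p=4$ and $W(t)\le e^{3\alpha t^2}-1$, and we choose $\alpha>0$ with $3\alpha\sup_B\|u\|_{H^m}^2\le\alpha_0$. The Sobolev and Trudinger inequalities and the convexity of the exponential give, in both cases,
\begin{equation}\label{W}
\sup_{u\in B}\int W(u)\,dx<+\infty,\qquad W(st)\le s^qW(t)\ \text{ for }0\le s\le1,\qquad q>p.
\end{equation}
By (A5) we have $0\le\frac{4m}{N}G(t)\le H(t)\le g(t)t$, and by (A3) these functions are $o(W(t))$ as $|t|\to+\infty$. Together with (A1), this yields for every $\eps>0$
\begin{equation}\label{H}
0\le\tfrac{4m}{N}G(t)\le H(t)\le(\eta+\eps)|t|^p+c_\eps W(t),\qquad t\in\R.
\end{equation}

In particular $|g(t)|\le C(|t|^p+W(t))/|t|$, and this bound increases with $|t|$. Let $u,v\in H^m(\rn)$, $R>0$, and $w:=R\max\{|u|,|v|\}$. Taking $B=\{Ru,Rv\}$, we get $|g(au+bv)|\,w\le C(w^p+W(w))\in L^1(\rn)$ whenever $|a|+|b|\le R$. By dominated convergence,
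\begin{equation}\label{C1}
\R^2\ni(a,b)\mapsto\int G(au+bv)\,dx\quad\text{is of class }\cC^1,
\end{equation}
and it can be differentiated under the integral sign. We write $J'(u)v:=[u,v]_\mu-\int g(u)v\,dx$.

For $s>0$ and $u\in X$ let $s\star u:=s\,u(s^{2/N}\cdot)$. Then $|s\star u|_2=|u|_2$, $[s\star u]_\mu^2=s^{p-2}[u]_\mu^2$, and
\[
\vp_u(s):=J(s\star u)=\frac12s^{p-2}[u]_\mu^2-s^{-2}\int G(su)\,dx.
\]
Differentiating, we obtain
\begin{equation}\label{der}
\vp_u'(s)=\frac{2m}{N}s^{p-3}\big([u]_\mu^2-\xi_u(s)\big),\qquad\text{where }\ \xi_u(s):=\frac{N}{2m}s^{-p}\int H(su)\,dx.
\end{equation}
Thus, for $u\ne0$, we have $s\star u\in\cM$ exactly when $\vp_u'(s)=0$. Moreover, (A5) gives
\begin{equation}\label{two}
\frac12s^{p-2}\big([u]_\mu^2-\xi_u(s)\big)\le\vp_u(s)\le\frac12s^{p-2}[u]_\mu^2.
\end{equation}

\begin{Lem}\label{lem:fibre}
For every $u\in\cD\setminus\{0\}$ there is $s_u>0$ such that $\vp_u$ and $\vp_u'$ are positive on $(0,s_u)$, while $\vp_u'<0$ on $(s_u,+\infty)$. Moreover,
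\[
c:=\inf_{\cD\cap\cM}J=\inf_{u\in\cD\setminus\{0\}}\max\vp_u\in(0,+\infty).
\]
\end{Lem}

\begin{proof}
Since $\vp_{r\star u}(s)=\vp_u(rs)$, it suffices to consider $u$ in the bounded set $B:=\{u\in\cD:[u]_\mu=1\}$. By \eqref{H}, \eqref{W}, \eqref{GN}, and \eqref{tau},
\[
\xi_u(s)\le\frac{N}{2m}(\eta+\eps)C_*^p\rho^{2m/N}\tau^{-1}+C_\eps s^{q-p}\quad\text{for }u\in B,\ 0<s\le1.
\]
So \eqref{small} provides $s_0,\beta>0$ such that $\xi_u(s_0)\le1-\beta$ for all $u\in B$. The function $\xi_u$ is continuous by \eqref{C1}, and it tends to $+\infty$ as $s\to+\infty$ by (A2), (A5), and Fatou's lemma. It is strictly increasing, because for $s_1<s_2$ Tonelli's theorem, (A4), and \eqref{strict} give
\[
\xi_u(s_2)-\xi_u(s_1)=\frac{N}{2m}\int_{s_1}^{s_2}s^{-p-1}\int\big(h(su)su-pH(su)\big)\,dx\,ds>0.
\]
Let $s_u$ be the unique root of $\xi_u=1$. The claims about signs follow from \eqref{der} and \eqref{two}. Hence $s\star u\in\cM$ if and only if $s$ maximizes $\vp_u$, and the two infima agree. Finally, \eqref{two} yields $\max\vp_u\ge\vp_u(s_0)\ge\frac12s_0^{p-2}\beta$.
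\end{proof}

Both compactness properties that we need follow by approximating $G$ with test functions.

\begin{Lem}\label{lem:split}
Let $(v_n)\subset X$ be bounded.
\begin{itemize}
\item[(i)] If $\liminf_n\int G(v_n)\,dx>0$, then $v_n\weakto v\ne0$ in $X$, up to a subsequence and translations in $z$.
\item[(ii)] If $v_n\weakto v$ in $X$ and $w_n:=v_n-v$, then $\vp_{v_n}-\vp_v-\vp_{w_n}\to0$ uniformly on $(0,1]$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $B$ be a bounded set containing all $v_n$ and, in (ii), also $v$ and all $w_n$. The quotient $G(t)/(t^2+W(t))$ tends to $0$ at $0$ and at $\pm\infty$, so it is a uniform limit of functions in $\cC_0^\infty(\R\setminus\{0\})$. Multiplying these by $t^2+W(t)$ and using \eqref{W}, we find for every $\eps>0$ some $\psi\in\cC_0^\infty(\R\setminus\{0\})$ with
\begin{equation}\label{psi}
s^{-2}\int|G(su)-\psi(su)|\,dx\le\eps\quad\text{for }u\in B,\ 0<s\le1.
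\end{equation}

(i) If $\eps$ is small, then $\liminf_n\int\psi(v_n)\,dx>0$. As $|\psi(t)|\le C|t|^{2+4/N}$, Lions' lemma gives $\delta>0$ and points $x_n=(y_n,z_n)$ such that $\int_{B(x_n,1)}v_n^2\,dx\ge\delta$ along a subsequence. By symmetry, the same holds on every ball $B((Ay_n,z_n),1)$ with $A\in\cO(K)$. Since $K\ge2$, arbitrarily many of these balls are disjoint when $|y_n|$ is large. Hence $(y_n)$ is bounded. By Rellich's theorem, any weak limit point of $v_n(\cdot+(0,z_n))$ is nonzero. (If $N=K$, no translation is made.)

(ii) We have $|\psi(a+b)-\psi(a)-\psi(b)|=|\int_0^a\int_0^b\psi''(t+r)\,dr\,dt|\le|\psi''|_\infty|a||b|$. With \eqref{psi}, this gives for $0<s\le1$
\[
|\vp_{v_n}(s)-\vp_v(s)-\vp_{w_n}(s)|\le|[v,w_n]_\mu|+|\psi''|_\infty\int|v||w_n|\,dx+3\eps.
\]
The first term on the right tends to $0$ because $w_n\weakto0$. So does the second, because $(w_n)$ is bounded in $L^2(\rn)$ and tends to $0$ in $L^2_{\mathrm{loc}}(\rn)$. Since $\eps$ is arbitrary, (ii) follows.
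\end{proof}

\begin{Lem}\label{lem:attained}
There is $v\in\cD\cap\cM$ with $J(v)=c$.
\end{Lem}

\begin{proof}
Take $v_n\in\cD\setminus\{0\}$ with $\max\vp_{v_n}\to c$. Dilations change neither the mass nor this maximum, so we may arrange that $[v_n]_\mu^2=4c$. Then $(v_n)$ is bounded and
\[
\int G(v_n)\,dx=2c-\vp_{v_n}(1)\ge c+o(1).
\]
By Lemma \ref{lem:split}(i) we may assume that $v_n\weakto v\in\cD\setminus\{0\}$. After applying the bounded linear map $u\mapsto s_v\star u$ to $v$ and to all $v_n$, we may also assume that $s_v=1$, that is, $v\in\cM$. The remainder $w_n:=v_n-v$ lies in $\cD$ for large $n$, since $|w_n|_2^2=|v_n|_2^2-|v|_2^2+o(1)$.

We now stop at the first of the two peaks. Let $s_n:=\min\{1,s_{w_n}\}$, with $s_n:=1$ if $w_n=0$. By Lemmas \ref{lem:split}(ii) and \ref{lem:fibre},
\begin{equation}\label{peak}
\vp_v(s_n)+\vp_{w_n}(s_n)\le c+o(1)\qquad\text{and}\qquad\vp_{w_n}(s_n)\ge0.
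\end{equation}
Suppose that $s_n<1$ along a subsequence. Then $c\le\max\vp_{w_n}=\vp_{w_n}(s_n)\le\frac12s_n^{p-2}[w_n]_\mu^2$, so $s_n\ge\sigma$ for some $\sigma\in(0,1)$. As $\vp_v$ increases on $(0,1]$, \eqref{peak} gives $\vp_v(\sigma)+c\le c$, whereas $\vp_v(\sigma)>0$. Therefore $s_n=1$ for large $n$, and \eqref{peak} gives $J(v)=\vp_v(1)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $u\in\cD\cap\cM$ be any function with $J(u)=c$. If $m=1$ and $g$ is odd, then $|u|$ has the same properties, so we may take $u\ge0$. We claim that, for $v\in X$,
\begin{equation}\label{var}
J'(u)v\ge0\quad\text{whenever }u+\theta v\in\cD\text{ for all small }\theta>0.
\end{equation}
By \eqref{C1}, $F(s,\theta):=\vp_{u+\theta v}(s)$ is of class $\cC^1$. For small $\theta>0$, let $s(\theta)$ be the maximum point of $F(\cdot,\theta)$. For each $\delta\in(0,1)$ the inequalities $\partial_sF(1-\delta,\theta)>0>\partial_sF(1+\delta,\theta)$ hold at $\theta=0$, hence for small $\theta$. Thus $s(\theta)\to1$ as $\theta\to0^+$, by Lemma \ref{lem:fibre}. The same lemma gives
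\[
F(s(\theta),\theta)\ge c=F(1,0)\ge F(s(\theta),0).
\]
By the mean value theorem, $\partial_\theta F(s(\theta),\theta')\ge0$ for some $\theta'\in(0,\theta)$. Letting $\theta\to0^+$, we obtain $J'(u)v=\partial_\theta F(1,0)\ge0$, which is \eqref{var}.

If $\int uv\,dx=0$, then \eqref{var} applies to $\pm v-\eps u$ for every $\eps>0$, and so $J'(u)v=0$. Consequently, there is $\lambda\in\R$ such that
\begin{equation}\label{weak}
[u,v]_\mu+\lambda\int uv\,dx=\int g(u)v\,dx\quad\text{for all }v\in X.
\end{equation}
Averaging $v$ over $\cG(K)$ changes neither side, so \eqref{weak} holds in fact for all $v\in H^m(\rn)$ with $[v]_\mu<+\infty$. Taking $v=u$ and using $u\in\cM$, (A5), and \eqref{strict}, we find
\begin{equation}\label{lambda}
\lambda|u|_2^2=\int g(u)u-\frac{N}{2m}H(u)\,dx=\int2G(u)-\frac{N-2m}{2m}H(u)\,dx>0.
\end{equation}
Thus $\lambda>0$ and $J'(u)u<0$. If $|u|_2^2<\rho$, this would contradict \eqref{var} with $v=u$. Hence $u\in\cS$, the pair $(\lambda,u)$ solves \eqref{eq}, and $\inf_{\cS\cap\cM}J=c>0$.
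\end{proof}

\begin{Rem}\label{rem:weak}
The proof shows which parts of the hypotheses matter.

(a) The function $h$ served only to show that $\xi_u$ is monotone and takes the value $1$ once. For this it is enough that $k(t):=H(t)/|t|^p$ be nondecreasing in $|t|$ on each half-line. Indeed, $\xi_u$ is then nondecreasing, and two roots $s_1<s_2$ of $\xi_u=1$ would give $k(s_1t)=k(s_2t)$ for all $t\ne0$ in the essential range of $u$. This range is an interval containing $0$, so every $s_2(s_1/s_2)^j$, $j\ge1$, would be a root, contrary to $\xi_u(s_0)<1$. Therefore (A0) and (A4) can be replaced by the continuity of $g$ and this monotonicity. Likewise, $0\le G$ suffices in (A5): if $G(u)=0$ a.e., then $g(u)=H(u)=0$ a.e., so $u\notin\cM$.

(b) The remaining strict inequality, $H\preceq(2^*-2)G$, is needed on both sides of $0$. Let $m=1$, $\mu=0$, $N=K\ge5$, $g(0)=0$, and $g'(t)=|t|^{2^*-2}\max\{1,1+t,-t\}^{-\eps}$. With $r:=2^*-\eps$ we have $(r-1)g(t)t\le g'(t)t^2$ and $rG(t)\le g(t)t\le2^*G(t)$, the last inequality being strict for $t>0$. For small $\eps>0$ this gives all the hypotheses with $\eta=0$, except that $H=(2^*-2)G$ on $[-1,0]$. Let $G_0$ and $\vp_u^0$ correspond to $\eps=0$. Then $G\le G_0$, with equality exactly on $[-1,0]$. Choose an Aubin--Talenti solution $U$ of $-\Delta U=G_0'(U)$, centred at $0$ and with values in $[-1,0]$, and put $\rho:=|U|_2^2$. Then $U\in\cS\cap\cM$, and the sharp Sobolev inequality gives $\max\vp_u\ge\max\vp_u^0\ge J(U)$ for all $u\in\cD\setminus\{0\}$. For a minimizer $u$ both inequalities are equalities. This forces $G(u)=G_0(u)$, so $-1\le u\le0$, and the identity in \eqref{lambda} gives $\lambda=0$.
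\end{Rem}

\section{The autonomous and curl-curl problems}\label{sec:further}

If $\mu=0$, then Section \ref{sec:proof} applies with $H^m(\rn)$ in place of $X$; in Lemma \ref{lem:split}(i) one translates by $x_n$. If also $m=1$ and $g$ is odd, let $u$ be a minimizer and $w$ the Schwarz rearrangement of $|u|$. The P\'olya--Szeg\H{o} inequality gives $\vp_w\le\vp_u$, so $s_w\star w$ is a nonnegative radial minimizer. It solves \eqref{eq} and is positive by the strong maximum principle. This recovers \cite[Theorem 3.3]{BMS}.

If $m=\mu=1$, $K=2$, $N\ge3$, and $g$ is odd, then the substitution $\UU(x)=|y|^{-1}u(x)(-x_2,x_1,0)$ turns the solution of Theorem \ref{th:main} into a solution of
\[
\nabla\times\nabla\times\UU+\lambda\UU=g(|\UU|)\frac{\UU}{|\UU|},\qquad\int|\UU|^2\,dx=\rho.
\]
This passage is carried out in \cite[Section 5]{BMS}. It uses only the statement of the scalar theorem, so it applies unchanged.

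\end{document}
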